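# Short proofs of finite propagation speed and fractional unique continuation for Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Zuily proved the sharp domain of dependence for subelliptic wave equations on $\mathbb R^n$, and unique continuation for fractional powers of analytic Hörmander operators. We give short proofs of both results. The first is an energy estimate whose weight is the *Euclidean* distance to the complement of the sub-Riemannian cone. The sub-Riemannian distance is never differentiated, smoothed or approximated. For the second, a scaling identity and the Weierstrass approximation theorem reduce the problem to Holmgren's theorem.

## 1. Statements

Let $X_1,\dots,X_r$ be smooth real vector fields on $\mathbb R^n$ whose Lie algebra has rank $n$ at every point. Nothing is assumed about their growth at infinity. Write $Xu=(X_1u,\dots,X_ru)$. Norms and inner products without a subscript are those of $L^2$.

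For an open set $\Omega$, let $V_\Omega$ be the closure of $C_c^\infty(\Omega)$ in the norm given by $\|u\|_V^2=\|u\|^2+\|Xu\|^2$. Let $P_\Omega$ be the Friedrichs extension of $\sum X_j^*X_j$ in $L^2(\Omega)$. It is self-adjoint and nonnegative, $D(\sqrt{P_\Omega})=V_\Omega$, and
$$
\langle P_\Omega u,v\rangle=\langle Xu,Xv\rangle\qquad (u\in D(P_\Omega),\ v\in V_\Omega). \tag{1}
$$
When $\Omega=\mathbb R^n$ we write $P$ and $V$. The space $V$ is called $H^1_X$ in [BZ].

The sub-Riemannian distance $d(x,y)$ is the infimum of $\|a\|_{L^2(0,1)}$ over Lipschitz curves $\gamma:[0,1]\to\mathbb R^n$ from $x$ to $y$ with $\dot\gamma=\sum a_jX_j(\gamma)$. Given $x_0$, put $B_\rho=\{x:d(x_0,x)<\rho\}$. The symbol $\operatorname{dist}$ always means Euclidean distance.

**Theorem A.** *Let $u_0,u_1\in L^2(\mathbb R^n)$ vanish on $B_T$. Then for $0\le t<T$ the function*
$$
u(t)=\cos(t\sqrt P)\,u_0+\frac{\sin(t\sqrt P)}{\sqrt P}\,u_1
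$$
*vanishes on $B_{T-t}$.*

**Theorem B.** *Suppose also that the $X_j$ are real analytic. Let $s>0$ be a non-integer and let $\omega$ be a nonempty open set. If $u\in D(P^s)$ and $u=P^su=0$ on $\omega$, then $u=0$ on $\mathbb R^n$.*

Theorem A contains Theorem 1.1 of [BZ], where $u_0\in V$. Theorem B contains Theorems 1.2 ($s=\frac12$) and 1.3 ($0<s<1$). We use the numbering of the arXiv version.

Besides the spectral theorem and standard real analysis, the proofs use two textbook results.

* **Chow–Rashevskii** [ABB, §3.2]. Under the rank condition, any two points are joined by a finite chain of integral curves of the fields $\pm X_j$, and $d$ is a metric inducing the Euclidean topology.
* **Holmgren** [H, Theorem 8.6.5], needed only for Theorem B. Let a distribution solve a homogeneous linear differential equation with analytic coefficients. If it vanishes on one side of a $C^1$ hypersurface that is noncharacteristic at $q$, then it vanishes near $q$.

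## 2. Earlier proofs and what is new

**Finite propagation.** On compact manifolds, Theorem A is due to Melrose [Me]. Burq and Zuily [BZ] replace $P$ by $P-\varepsilon\Delta$ and quote finite propagation for the elliptic operator. They then quote the Jerison–Sánchez-Calle theorem that the Riemannian distances converge to $d$, and identify the weak limit of the waves by semigroup theory.

The simplest earlier proofs I know avoid elliptic approximation. They use the energy method (Cowling–Martini [CM]), commutator bounds (McIntosh–Morris [MM], applied to sub-Laplacians in [MP]), or Davies–Gaffney estimates with the Phragmén–Lindelöf principle (Sikora [S]). To reach the sharp cone by these routes, one uses $d$, or a smoothing of it, as a weight. But $d$ is in general not locally Lipschitz in the Euclidean sense. One must therefore show that $|Xd(x_0,\cdot)|\le1$ weakly, and that such rough weights are admissible, which is done with Friedrichs' commutator lemma; see [GN] and [CM]. For sharp propagation in general hyperbolic systems, see Rauch [Ra].

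**Unique continuation.** For $s=\frac12$, [BZ] follows Masuda's holomorphic extension argument [Ma]. For $0<s<1$ it solves a singular extension problem, studies the boundary behaviour of the solution, and applies the Baouendi–Goulaouic uniqueness theorem for Fuchsian equations. Both proofs end with Bony's theorem [Bo].

The simplest alternative I know is the moment method of Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU], which followed [F]. Dairbekov [D] applies it on the Heisenberg group, and Lin and Liu [LL] give a resolvent version for elliptic operators. It requires an exponential off-diagonal bound for the heat semigroup or the resolvent, and then a determinacy argument for a moment problem on an unbounded interval.

**What is new.** The contribution is the following two simplifications, which to my knowledge are new. The slightly wider statements are by-products.

1. The Euclidean distance $w$ to the complement of the cone satisfies $\partial_tw+|Xw|\le Lw$, by the triangle inequality. The error $Lw$ costs only a factor $e^{Lt}$ in the energy estimate, which does not affect supports. So an ordinary Lipschitz weight gives the sharp cone. Convergence of metrics, the weak inequality for $d$ and the commutator lemma are all unnecessary.
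2. We apply the moment method to the wave instead of the heat flow. By Theorem A, the moment problem then lives on a compact interval, where Weierstrass' theorem settles it. No singular extension problem, Fuchsian theory, heat or resolvent bound, or holomorphic continuation is needed, and one argument covers every $s$.

Several ingredients are borrowed. Estimating the distance to a closed set along a flow comes from the invariance theorem of Bony [Bo] and Brezis [Br]. Generating moments with integer powers of $P$ comes from [F] and [FGKU]. Inversion followed by polynomial approximation goes back, for the fractional Laplacian, to M. Riesz [Ri]. The lemma in Section 4 is Bony's, and we include its proof so that no work is hidden in it.

## 3. Proof of Theorem A

### Step 1. The weight

Define
$$
\Gamma=\{(t,x)\in\mathbb R^{1+n}:\ t+d(x_0,x)\ge T\},\qquad w(p)=\operatorname{dist}(p,\Gamma).
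$$
The set $\Gamma$ is closed, so $w(t,x)>0$ exactly when $x\in B_{T-t}$. The function $w$ is $1$-Lipschitz. It satisfies $w(t,x)\le T$ for $0\le t\le T$, because $(T,x)\in\Gamma$.

Let $\Omega$ be a Euclidean ball. We claim that there is a constant $L$ such that
$$
\partial_tw+|Xw|\le Lw \tag{2}
$$
at every point $p\in(0,T)\times\Omega$ where $w$ is differentiable.

Consider the fields $Z=\partial_t+\sum a_jX_j$, where $a\in\mathbb R^r$ is constant and $|a|\le1$. Let $L$ be a common Lipschitz constant for them on $\mathbb R\times\{x:\operatorname{dist}(x,\Omega)\le T\}$. Let $q\in\Gamma$ be a point nearest to $p$, so that $|p-q|=w(p)\le T$. Let $\gamma$ be the integral curve of $Z$ with $\gamma(0)=q$.

Along $\gamma$, the time $t$ increases at unit speed, while $d(x_0,x)$ decreases at most at unit speed. Hence $\gamma(h)\in\Gamma$ for small $h>0$, and
$$
\begin{aligned}
w\big(p+hZ(p)\big)&\le|p+hZ(p)-\gamma(h)|\\
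&\le|p-q|+h\,|Z(p)-Z(q)|+o(h)\\
&\le(1+Lh)\,w(p)+o(h).
\end{aligned}
$$
Thus $Zw(p)\le Lw(p)$. Maximizing over $a$ gives (2).

### Step 2. The energy estimate in $\Omega$

Fix $t$ and write $w$ for $w(t,\cdot)$. For $\varphi\in C_c^\infty(\Omega)$ we have $w\varphi\in H^1_0(\Omega)\subset V_\Omega$. Therefore
$$
w\varphi\in V_\Omega,\qquad X(w\varphi)=wX\varphi+\varphi Xw. \tag{3}
$$
Since $w$ and $Xw$ are bounded on $\Omega$, (3) extends by density to all $\varphi\in V_\Omega$.

Let $f\in D(P_\Omega)$ and put
$$
S_\Omega(t)=\frac{\sin(t\sqrt{P_\Omega})}{\sqrt{P_\Omega}},\qquad v(t)=S_\Omega(t)f .
$$
By the spectral theorem, $v\in C^1(\mathbb R;V_\Omega)\cap C^2(\mathbb R;L^2)$ and $v_{tt}=-P_\Omega v$. So $e=|v_t|^2+|Xv|^2$ belongs to $C^1(\mathbb R;L^1(\Omega))$, and $E(t)=\int_\Omega we\,dx$ is Lipschitz on $[0,T]$.

By the theorems of Rademacher and Fubini, for almost every $t$ the function $w$ is differentiable at $(t,x)$ for almost every $x$. For such $t$, using (1) and (3), and then (2), we get
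$$
\begin{aligned}
E'(t)&=\int_\Omega w_t\,e\,dx+2\operatorname{Re}\big(\langle Xv,wXv_t\rangle-\langle P_\Omega v,wv_t\rangle\big)\\
&=\int_\Omega w_t\,e\,dx-2\operatorname{Re}\langle Xv,v_tXw\rangle\\
&\le\int_\Omega(w_t+|Xw|)\,e\,dx\ \le\ L\,E(t).
\end{aligned}
$$
Since $v(0)=0$ and $v_t=\cos(t\sqrt{P_\Omega})f$, Gronwall's lemma gives
$$
\int_\Omega w(t,x)\,\big|\cos(t\sqrt{P_\Omega})f\big|^2dx\ \le\ \exp(Lt)\int_\Omega w(0,x)\,|f|^2dx\qquad(0\le t\le T). \tag{4}
$$
Both sides are continuous in $f\in L^2(\Omega)$, so (4) holds for all such $f$.

If $f=0$ on $B_T\cap\Omega$, the right side of (4) is zero. Then $\cos(\tau\sqrt{P_\Omega})f=0$ on $B_{T-t}\cap\Omega$ for $0\le\tau\le t$. Integrating in $\tau$ gives
$$
S_\Omega(t)f=0\quad\text{on }B_{T-t}\cap\Omega. \tag{5}
$$
This conclusion no longer involves $L$.

### Step 3. Letting $\Omega$ grow

Let $\Omega_k=\{|x|<k\}$, and extend functions on $\Omega_k$ by zero. For $f\in L^2(\mathbb R^n)$ put
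$$
Rf=(1+P)^{-1}f,\qquad R_kf=(1+P_{\Omega_k})^{-1}(f|_{\Omega_k}).
$$
By (1), $\langle R_kf,\varphi\rangle_V=\langle f,\varphi\rangle=\langle Rf,\varphi\rangle_V$ for all $\varphi\in V_{\Omega_k}$. So $R_kf$ is the orthogonal projection of $Rf$ onto $V_{\Omega_k}$ in $V$. These subspaces increase and have dense union, hence $R_kf\to Rf$.

The operators $R_k$ and $R$ are self-adjoint on $L^2(\mathbb R^n)$ with spectra in $[0,1]$. Therefore $G(R_k)f\to G(R)f$ for polynomials $G$, and so for every $G\in C[0,1]$. Choose $G$ with $G(0)=0$ and $G\big(\frac1{1+\lambda}\big)=\sin(t\sqrt\lambda)/\sqrt\lambda$. This gives
$$
S_{\Omega_k}(t)(f|_{\Omega_k})\longrightarrow S(t)f:=\frac{\sin(t\sqrt P)}{\sqrt P}f\quad\text{in }L^2(\mathbb R^n).
$$

Now let $f=0$ on $B_T$ and $0<t<T$. By (5), $S(\tau)f=0$ on $B_{T-t}$ for $0\le\tau\le t$. Differentiating from the left at $\tau=t$ shows that $\cos(t\sqrt P)f=0$ there too. Taking $f=u_0$ and $f=u_1$ proves Theorem A. ∎

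## 4. Proof of Theorem B

Choose $x_0\in\omega$ and $\delta>0$ with $B_{2\delta}\subset\omega$. Fix $\varphi\in C_c^\infty(B_\delta)$, and define a complex measure on $[0,\infty)$ by
$$
\mu(A)=\langle \mathbf 1_A(\sqrt P)\varphi,u\rangle .
$$

### Step 1. The measure $\mu$ is zero

This step does not use analyticity. For every integer $k\ge0$ we have $\varphi\in D(P^k)$ and $P^k\varphi\in C_c^\infty(\omega)$. So $\int\xi^{2k}\,d|\mu|\le\|P^k\varphi\|\,\|u\|<\infty$, and the hypotheses give
$$
\int\xi^{2k}\,d\mu=\langle P^k\varphi,u\rangle=0,\qquad
\int\xi^{2s+2k}\,d\mu=\langle P^k\varphi,P^su\rangle=0. \tag{6}
$$
The function
$$
F(t)=\int\cos(t\xi)\,d\mu(\xi)=\langle\varphi,\cos(t\sqrt P)u\rangle
$$
is even, bounded and continuous. By Theorem A with $T=2\delta$, it vanishes on $[0,\delta]$.

Let $\sigma=s+k$, let $m$ be the integer with $m<\sigma<m+1$, and put
$$
c(y)=\cos y-\sum_{j=0}^m\frac{(-1)^jy^{2j}}{(2j)!}.
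$$
This function is $O(y^{2m+2})$ at $0$ and $O(y^{2m})$ at infinity. So $c(y)y^{-1-2\sigma}$ is integrable on $(0,\infty)$.

The first identity in (6) gives $F(t)=\int c(t\xi)\,d\mu(\xi)$. By Fubini's theorem, the substitution $y=t\xi$ and the second identity in (6),
$$
\int_0^\infty F(t)\,\frac{dt}{t^{1+2s+2k}}
=\left(\int_0^\infty c(y)\,\frac{dy}{y^{1+2\sigma}}\right)\int\xi^{2\sigma}\,d\mu(\xi)=0 .
$$

This holds for every $k\ge0$. Thus the finite measure $F(t)\,t^{-1-2s}dt$, which is carried by $[\delta,\infty)$, annihilates all polynomials in $t^{-2}$. By Weierstrass' theorem on $[0,\delta^{-2}]$, it is zero. Hence $F\equiv0$.

Finally, $F$ is the Fourier transform of the even part of $\mu$, and $\mu$ is carried by $[0,\infty)$. So $\mu=0$.

### Step 2. A local equation

For $y\in\mathbb R$ put
$$
U(y)=\exp\big(y\sqrt P-P\big)\,u .
$$
By the spectral theorem, $U\in C^\infty(\mathbb R;L^2)$, $U(y)\in D(P)$ and $U''=PU$. Therefore, as a distribution on $\mathbb R^{1+n}$,
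$$
\Big(\partial_y^*\partial_y+\sum_{j=1}^r X_j^*X_j\Big)U=0 .
$$
For every $\varphi\in C_c^\infty(B_\delta)$, Step 1 gives $\langle\varphi,U(y)\rangle=\int \exp(y\xi-\xi^2)\,d\mu(\xi)=0$. So $U$ vanishes on the nonempty open set $\mathbb R\times B_\delta$.

The fields $\partial_y,X_1,\dots,X_r$ are analytic and satisfy the rank condition on $\mathbb R^{1+n}$. By the lemma below, $U=0$. In particular $\exp(-P)u=U(0)=0$. Since $\exp(-P)$ is injective, $u=0$. ∎

**Lemma (Bony [Bo]).** *Let $Y_0,\dots,Y_r$ be real vector fields on $\mathbb R^N$ with analytic coefficients, satisfying the rank condition. If a distribution $U$ solves $\sum Y_j^*Y_jU=0$, then its support $K$ is empty or all of $\mathbb R^N$.*

*Proof.* Suppose $K\neq\emptyset$. Let $p\in\mathbb R^N$ and let $q\in K$ be a point nearest to $p$. We first show that
$$
Y_j(q)\cdot(p-q)=0\quad\text{for all }j. \tag{7}
$$
This is trivial if $p=q$. Otherwise $U$ vanishes in the open ball with centre $p$ and radius $|p-q|$, but in no neighbourhood of $q$. By Holmgren's theorem, the boundary sphere is characteristic at $q$. This says that $\sum_j\big(Y_j(q)\cdot(p-q)\big)^2=0$, which is (7).

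Now let $\gamma:[0,\ell]\to\mathbb R^N$ be an integral curve of $Y=\pm Y_j$ with $\gamma(0)\in K$. The function $\rho(t)=\operatorname{dist}(\gamma(t),K)^2$ is Lipschitz. Let $t\in(0,\ell)$ be a point where it is differentiable, put $p=\gamma(t)$, and let $q\in K$ be nearest to $p$. The nonnegative function $\tau\mapsto|\gamma(\tau)-q|^2-\rho(\tau)$ vanishes at $\tau=t$, and hence so does its derivative. With (7), this gives
$$
\rho'(t)=2\,Y(p)\cdot(p-q)=2\,\big(Y(p)-Y(q)\big)\cdot(p-q)\le C\rho(t).
$$
The constant $C$ is independent of $t$, because $p$ and $q$ stay in a bounded set. Since $\rho(0)=0$, Gronwall's lemma gives $\rho\equiv0$.

So no integral curve of $\pm Y_j$ leaves $K$. By the Chow–Rashevskii theorem, $K=\mathbb R^N$. ∎

## References

[ABB] A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*, Cambridge University Press, 2019.

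[Bo] J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* 19 (1969), 277–304.

[Br] H. Brezis, On a characterization of flow-invariant sets, *Comm. Pure Appl. Math.* 23 (1970), 261–263.

[BZ] N. Burq, C. Zuily, Domains of dependence for subelliptic wave equations and unique continuation for fractional powers of Hörmander's operators, *ESAIM Control Optim. Calc. Var.* 31 (2025), article 88; arXiv:2309.05992.

[CM] M. G. Cowling, A. Martini, Sub-Finsler geometry and finite propagation speed, in *Trends in Harmonic Analysis*, Springer, 2013; arXiv:1205.4087.

[D] N. S. Dairbekov, The fractional Calderón problem for the Heisenberg sub-Laplacian, arXiv:2612.14369.

[F] A. Feizmohammadi, Fractional Calderón problem on a closed Riemannian manifold, arXiv:2110.07500.

[FGKU] A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, Fractional anisotropic Calderón problem on closed Riemannian manifolds, *J. Differential Geom.* 131 (2025), 401–414.

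[GN] N. Garofalo, D.-M. Nhieu, Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot–Carathéodory spaces, *J. Anal. Math.* 74 (1998), 67–97.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[LL] Y.-H. Lin, H. Liu, Sharp entanglement and decay thresholds for fractional elliptic operators, arXiv:2611.34585.

[Ma] K. Masuda, Anti-locality of the one-half power of elliptic differential operators, *Publ. Res. Inst. Math. Sci.* 8 (1972), 207–210.

[Me] R. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, in *Hyperbolic Equations and Related Topics*, Academic Press, 1986, 181–192.

[MM] A. McIntosh, A. J. Morris, Finite propagation speed for first order systems and Huygens' principle for hyperbolic equations, *Proc. Amer. Math. Soc.* 141 (2013); arXiv:1201.1818.

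[MP] A. Martini, P. Plewa, A sharp multiplier theorem for solvable extensions of Heisenberg and related groups, arXiv:2305.03467.

[Ra] J. Rauch, Precise finite speed with bare hands, *Methods Appl. Anal.* 12 (2005), 267–278.

[Ri] M. Riesz, Intégrales de Riemann–Liouville et potentiels, *Acta Sci. Math. (Szeged)* 9 (1938), 1–42.

[S] A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, *Math. Z.* 247 (2004), 643–662.
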